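\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\newcommand{\cP}{\mathcal{P}}
\newcommand{\GeV}{\,\mathrm{GeV}}

\begin{document}

\title{Semileptonic $D_{e4}$ decays: a chiral sum rule for the $K\pi$ $S$-wave\\
and the role of the $D^*$ pole}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $S$-wave of the $K\pi$ system in $D\to K\pi e^+\nu_e$ ($D_{e4}$) decays is related to the measured $P$-wave and to the $D^*$ pole by a dispersive sum rule, whose subtraction constant is fixed by chiral symmetry. With no parameter fitted to the $S$-wave, we obtain the observed sign of the $S$--$P$ interference and a normalization of $(4.4\pm1.6)\GeV^{-1}$, where BESIII data require $5.0\GeV^{-1}$. For a given $P$-wave, the $D^*$ pole lowers the $S$-wave by about 17\% at the $K^*(892)$ mass. Its effect on the extraction of $|V_{cs}|A_1(0)$ is estimated at a few per mille.
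\end{abstract}

\section{Introduction}

The unitarity test of the second row of the Cabibbo-Kobayashi-Maskawa matrix is limited by $|V_{cs}|$, which comes at present from $D_s\to\ell\nu$ and $D\to K\ell\nu$ decays \cite{PDG}. The four-body decays $D\to K\pi e^+\nu_e$ ($D_{e4}$) are now measured with comparable accuracy. For the normalization of the $D\to K^*(892)$ transition, the BESIII collaboration finds $A_1(0)=0.618\pm0.002\pm0.004$ \cite{BES26}. To exploit this precision one must understand the part of the amplitude that does not come from the $K^*$.

The largest such part is the $K\pi$ $S$-wave. It was discovered through a forward-backward asymmetry \cite{FOCUS} and later measured in amplitude analyses \cite{BaBar,BES16,BES26,BES26b}. The branching fraction and the $S$-wave fraction reported in Ref.~\cite{BES16} are
\begin{equation}\label{data}
\mathcal{B}(D^+\to K^-\pi^+e^+\nu_e)=(3.77\pm0.09)\%\ ,\qquad f_S=(6.05\pm0.28)\%\ .
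\end{equation}

The phase of this wave follows from Watson's theorem \cite{Watson}, but its size and sign do not. They are fitted in the experimental analyses and in the Omn\`es description of Ref.~\cite{EMS}. In the recent study of Ref.~\cite{Cui}, two published $D\to K_0^*(700)$ normalizations give $S$-wave branching fractions of 0.30\% and 1.56\%, and a benchmark is then fixed to the data. Chiral Lagrangians provide a non-resonant amplitude at tree level \cite{LLW,SSS,Bajc}, amounting to 3--11\% of the rate in Ref.~\cite{Bajc}, but without the $S$-wave rescattering phase.

Guti\'errez Santiago and L\'opez Castro \cite{GL} have shown that the $D^*$ pole in the $D\pi$ channel can imitate the $S$-wave in the branching fraction. They fit the modulus and the phase $\delta_{D^*}$ of the $D^*D\pi$ coupling, and find $\delta_{D^*}=0.643(156)$ in $D^+$ decays and $3.846(250)$ in $D^0$ decays. The two channels also give different values of $|V_{cs}|A_1(0)$, although isospin symmetry relates their amplitudes.

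In this paper we calculate the $S$-wave from the same two poles without fitting it, in a way that respects unitarity, isospin and chiral symmetry. The $c\to s$ current contains no $u$ or $d$ field, so the amplitude has an Adler zero \cite{Adler}. In addition, the $S$-wave has a kinematical pole at zero $K\pi$ mass whose residue is a $P$-wave quantity. These two facts eliminate the $S$-wave normalization and lead to our main result, the sum rule (\ref{sumrule})--(\ref{W}).

The ingredients are known. The soft-pion argument is the one used for kaon decays \cite{CT}. It is built into the Lagrangians of Refs.~\cite{LLW,SSS,Bajc}, and its importance for $D\pi$ production was stressed in Ref.~\cite{Du}. Decompositions into functions of one variable were developed for $K_{\ell4}$ decays \cite{CPS} and, with a $B^*$ pole, for $B_{\ell4}$ decays \cite{Kang,HKT}. To our knowledge, the resulting relation between the $S$- and $P$-waves of $D_{e4}$ decays is new. Its numerical accuracy is modest, about 35\% in the amplitude, because heavier states are neglected.

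Section \ref{kin} fixes the kinematics. In section \ref{had} we project the $D^*$ pole onto partial waves and derive the soft-pion constraint and the sum rule. The inputs are collected in section \ref{inputs}. Section \ref{results} contains the comparison with data and the consequences for $|V_{cs}|$, and section \ref{concl} our conclusions. Two appendices give the spin-symmetry relations and the phase-space integral.

\section{Decay Amplitude and Kinematics}\label{kin}

Consider $D(p)\to K(p_K)\pi(p_\pi)e^+\nu_e$ with $p^2=M^2$, and let $P=p_K+p_\pi$, $Q=p_K-p_\pi$ and $L=p-P$. The matrix element of $j_\mu=\bar s\gamma_\mu(1-\gamma_5)c$ is
\begin{equation}
h_\mu=\langle K\pi|j_\mu|D\rangle=-H\epsilon_{\mu\nu\rho\sigma}L^\nu P^\rho Q^\sigma+i\left[FP_\mu+GQ_\mu+RL_\mu\right].
\end{equation}
These form factors have no kinematical singularities. They differ from those of Ref.~\cite{GL} by powers of $M$. We neglect the electron mass, so terms proportional to $L_\mu$ are dropped. The form factor $H$ has no $S$-wave.

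We use $s=P^2$, $q^2=L^2$, $t=(p-p_\pi)^2$, $s_{\rm th}=(m_K+m_\pi)^2$ and
\begin{equation}
\Delta=m_K^2-m_\pi^2,\quad \omega=P\cdot L=\frac{M^2-s-q^2}{2},\quad X=\sqrt{\omega^2-sq^2},\quad \beta=\frac{2k}{\sqrt s}\ ,
\end{equation}
where $k$ is the pion momentum in the $K\pi$ rest frame. If $\theta$ is the angle between the pion and the $D$ meson in that frame,
\begin{equation}\label{QL}
Q\cdot L=\frac{\Delta}{s}\,\omega+\beta X\cos\theta\ ,\qquad t=m_K^2+q^2+\omega+Q\cdot L\ .
\end{equation}
The longitudinal amplitude $T$ and the transverse amplitude $G$ have the partial-wave expansions \cite{PT,CPS}
\begin{equation}\label{T}
T\equiv F+\left(\frac{\Delta}{s}+\frac{\beta\omega}{X}\cos\theta\right)G=\sum_{l\ge0}T_l\,P_l(\cos\theta)\ ,\qquad G=\sum_{l\ge1}G_l\,P_l'(\cos\theta)\ .
\end{equation}
Up to an overall sign, $XT$ is the form factor $\mathcal F_1$ of Ref.~\cite{BES16}. It is the only one that contributes to the rate at $q^2=0$. We shall need the $S$-wave and one combination of $P$-waves,
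\begin{equation}\label{SP}
S=T_0\ ,\qquad \cP=\frac{sq^2}{X^2}\,G_1-\frac{\omega}{\beta X}\,T_1\ .
\end{equation}
At $q^2=0$ one has $\omega=X$ and $T_1=-\beta\cP$. The $S$-wave rate is
\begin{equation}\label{rate}
\frac{d^2\Gamma_S}{ds\,dq^2}=\frac{G_F^2|V_{cs}|^2}{1536\,\pi^5M^3}\,\beta X^3|S|^2\ .
\end{equation}

Since $j_\mu$ is an isoscalar, the $K\pi$ pair has $I=1/2$, and the amplitudes for $D^+\to K^-\pi^+$ and $D^0\to\overline{K^0}\pi^-$ agree up to a sign. In the elastic region the phases of $S$ and $\cP$ are, modulo $\pi$, the $I=1/2$ phase shifts $\delta_0$ and $\delta_1$.

\section{Hadronic matrix element}\label{had}

Throughout this section $q^2$ is fixed and is not displayed as an argument.

\subsection{The $D^*$ pole}

With the form factors $A_i'$ of Ref.~\cite{GL}, the axial part of $\langle K|j_\mu|D^*(\varepsilon,p_*)\rangle$ is, up to a phase,
\begin{equation}\label{DK}
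a\,\varepsilon_\mu+b\,(\varepsilon\cdot L)\,p_{K\mu}\ ,\qquad a=(m_{D^*}+m_K)A_1'\ ,\quad b=\frac{2A_2'}{m_{D^*}+m_K}\ .
\end{equation}
The $D\to D^*\pi$ vertex is $2g_{D^*}\,\varepsilon^*\!\cdot p_\pi$, with $p_*=p-p_\pi=p_K+L$. We define
\begin{equation}
\bar a=a+\frac b2\,(m_{D^*}^2-m_K^2+q^2),\quad
\eta=\frac{m_{D^*}^2-M^2+m_\pi^2}{2m_{D^*}^2},\quad
n=\frac{M^2+m_K^2-m_{D^*}^2-s}{2}\ ,
\end{equation}
and note that $\bar a=2m_{D^*}A_0'(0)$ at $q^2=0$.

On the pole, $p_*\cdot p_\pi=-\eta m_{D^*}^2$, $p_\pi\cdot L=n$ and $a+b\,p_*\cdot L=\bar a$. The sum over polarizations therefore replaces $\varepsilon$ in Eq.~(\ref{DK}) by $p_\pi+\eta p_*$, which gives $a\,p_{\pi\mu}+(\eta\bar a+bn)p_{K\mu}$. Denoting pole terms by a hat, we have
\begin{equation}\label{pole}
\hat F=\frac{r_+}{m_{D^*}^2-t}\ ,\qquad \hat G=\frac{r_-}{m_{D^*}^2-t}\ ,\qquad r_\pm=g_{D^*}\left(\eta\bar a+bn\pm a\right).
\end{equation}
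The residues are real by time-reversal invariance. Their sign relative to the $K^*$ pole is discussed in Appendix \ref{appA}.

From Eq.~(\ref{QL}), $m_{D^*}^2-t=\beta X(z-\cos\theta)$, where
\begin{equation}
z=\frac{m_{D^*}^2-m_K^2-q^2-(1+\Delta/s)\,\omega}{\beta X}\ .
\end{equation}
In the decay region $t\le(M-m_\pi)^2$, so $z>1$. In terms of Legendre functions of the second kind,
\[
\frac1{z-x}=\sum_{l\ge0}(2l+1)Q_l(z)P_l(x)=\sum_{l\ge1}\left[Q_{l-1}(z)-Q_{l+1}(z)\right]P_l'(x)\ .
\]
Using also $x/(z-x)=z/(z-x)-1$, we obtain all the partial waves in closed form:
\begin{align}
\hat T_l&=(2l+1)\left[r_++\left(\frac\Delta s+\frac{\beta\omega z}{X}\right)r_-\right]\frac{Q_l(z)}{\beta X}-\delta_{l0}\,\frac{\omega\,r_-}{X^2}\ ,\nonumber\\
\hat G_l&=r_-\,\frac{Q_{l-1}(z)-Q_{l+1}(z)}{\beta X}\ .\label{waves}
\end{align}
They are real, and they define $\hat S$ and $\hat\cP$ through Eq.~(\ref{SP}).

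Only the residue of a pole is physical. Other off-shell continuations, such as the Feynman diagram of Ref.~\cite{GL}, add constants to $\hat F$ and $\hat G$. Such constants leave the waves with $l\ge2$ unchanged but shift $\hat S$ arbitrarily. The $S$-wave content of the $D^*$ pole is thus undefined until these constants are fixed.

\subsection{Soft-pion constraint}

Let $J_5^\alpha$ be the isovector axial current that interpolates the pion. It is built from $u$ and $d$ fields, so its equal-time commutator with $j_\mu$ vanishes, and
\begin{equation}
\partial_\alpha\,\mathrm{T}\{J_5^\alpha(x)j_\mu(0)\}=\mathrm{T}\{\partial_\alpha J_5^\alpha(x)\,j_\mu(0)\}\ .
\end{equation}
We take this identity between the $D$ and $K$ states, Fourier transform it and separate the pion pole. The result is $h_\mu=p_\pi^\alpha R_{\alpha\mu}$, where $R_{\alpha\mu}$ is proportional to the correlator of $J_{5\alpha}$ and $j_\mu$ with its pion pole removed \cite{Adler}.

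Parity forbids $D$ and $K$ poles in $R_{\alpha\mu}$. The only pole within a distance of order $m_\pi$ from $p_\pi=0$ is the $D^*$. We write its contribution to $-ih_\mu$ as
\begin{equation}\label{chiral}
2g_{D^*}\,\frac{a\,e_\mu+b\,(e\cdot L)\,p_{K\mu}}{m_{D^*}^2-t}\ ,\qquad e=p_\pi-\frac{p_*\cdot p_\pi}{m_{D^*}^2}\,p_*\ .
\end{equation}
This expression has the correct residue and is itself of the form $p_\pi^\alpha$ times a tensor. What remains is $p_\pi^\alpha$ times a tensor without the pole. The coefficient of $p_{K\mu}$ in this remainder must then be
\begin{equation}\label{rem}
c_1\,p_\pi\cdot p_K+c_2\,p_\pi\cdot L+c_3\,m_\pi^2\ ,
\end{equation}
with functions $c_i$ that stay finite, up to logarithms, as $m_\pi\to0$.

Now take the on-shell point
\begin{equation}\label{point}
\mathcal A:\qquad s=\Delta\ ,\qquad Q\cdot L=\omega\ ,
\end{equation}
which is the analogue of the Callan-Treiman point. There $p_\pi\cdot L=0$, $p_\pi\cdot p_K=p_\pi\cdot p_*=-m_\pi^2$ and $t=M^2+m_\pi^2$, so that (\ref{rem}) is $O(m_\pi^2)$. The full coefficient of $p_{K\mu}$ is $F+G$, and Eq.~(\ref{chiral}) gives
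\begin{equation}\label{LET}
(F+G)_{\mathcal A}=\frac{2g_{D^*}\bar a\,m_\pi^2}{m_{D^*}^2\,\mu^2}+O(m_\pi^2)\ ,\qquad \mu^2=m_{D^*}^2-M^2-m_\pi^2\ .
\end{equation}
We keep the first term because its denominator is small.

At the same point $n=-\mu^2/2$, and Eq.~(\ref{pole}) gives $(\hat F+\hat G)_{\mathcal A}=2g_{D^*}\eta\bar a/\mu^2-g_{D^*}b$. Since $\eta=(\mu^2+2m_\pi^2)/2m_{D^*}^2$, the small denominator cancels in the difference:
\begin{equation}\label{K}
K_{\mathcal A}\equiv(F+G-\hat F-\hat G)_{\mathcal A}=g_{D^*}\left(b-\frac{\bar a}{m_{D^*}^2}\right)+O(m_\pi^2)\ .
\end{equation}

Equation (\ref{LET}) does not rely on meson dominance, and it fixes the phase that was left free in Ref.~\cite{GL}. The Feynman rules of that reference give
\begin{equation}
(F+G)_{\mathcal A}=\frac{2|g_{D^*}|e^{i\delta_{D^*}}\eta}{\mu^2}\left(\bar a-\frac{b\mu^2}{2}\right)-\frac{g_{K^*}}{m_{K^*}^2}\left[(M+m_{K^*})A_1-\frac{2\omega A_2}{M+m_{K^*}}\right],
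\end{equation}
where $\delta_{D^*}$ may be shifted by $\pi$ depending on the sign conventions of the vertices. At $q^2=0$, with $A_1'=1.02$ and $A_2'=0.40$ \cite{GL} and the inputs of section \ref{inputs}, this equals $(6.9\,e^{i\delta_{D^*}}-6.2)\GeV^{-1}$. Equation (\ref{LET}) requires $0.5\GeV^{-1}$. A real coupling of the right sign nearly satisfies the constraint. Both fitted phases miss it by more than $4\GeV^{-1}$ in either convention.

\subsection{Sum rule for the $S$-wave}\label{sr}

We now make three dynamical assumptions:
\begin{itemize}
\item[(i)] The only crossed-channel singularity kept is the $D^*$ pole. The $DK$ channel has exotic quantum numbers.
\item[(ii)] The discontinuity in $s$ is due to the $S$- and $P$-waves.
\item[(iii)] All other contributions are represented by one arbitrary real constant in $F$ and one in $G$, both of which may depend on $q^2$.
\end{itemize}
The constants in (iii) are contact terms, which were set to zero in Ref.~\cite{GL}.

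By (ii) and Eqs.~(\ref{QL}) and (\ref{T}), the discontinuity of $G$ is independent of $Q\cdot L$, and that of $F$ is linear in $Q\cdot L$. Hence
\begin{equation}\label{rep}
F=\hat F+f(s)+(Q\cdot L)\,h(s)\ ,\qquad G=\hat G+g(s)\ ,
\end{equation}
where $f$, $g$ and $h$ have only the cut $s\ge s_{\rm th}$. By (iii), $f$ and $g$ need one subtraction and $h$ needs none. The combination $w=-(g+\omega h)$ therefore needs one subtraction.

The functions $g$ and $h$ contribute $\beta(Xh+\omega g/X)$ to $T_1$ and $g$ to $G_1$. Projecting Eq.~(\ref{rep}) and using $\omega^2-sq^2=X^2$, we find
\begin{equation}\label{proj}
S=\hat S+f-\frac{\Delta}{s}\,w\ ,\qquad \cP=\hat\cP+w\ .
\end{equation}
The same function $w$ appears in both waves. It follows that $S-\hat S$ has three properties:
\begin{itemize}
\item Its imaginary part on the cut is $\mathrm{Im}\,S$.
\item Its only other singularity is a pole at $s=0$, with residue $-\Delta\,w(0)$.
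\item Its value at $s=\Delta$ is $f+\omega h+g$, which equals $K_{\mathcal A}$ by Eqs.~(\ref{point}) and (\ref{rep}).
\end{itemize}
Cauchy's theorem with one subtraction at $s=\Delta$ then gives
\begin{align}
S(s)&=B(s)+\frac{s-\Delta}{\pi}\int_{s_{\rm th}}^\infty\frac{ds'\;\mathrm{Im}\,S(s')}{(s'-\Delta)(s'-s-i0)}\ ,\label{sumrule}\\
B(s)&=\hat S(s)+K_{\mathcal A}+w(0)\left(1-\frac{\Delta}{s}\right).\label{B}
\end{align}

The constant $w(0)$ is determined by the $P$-wave alone. From Eq.~(\ref{proj}),
\begin{equation}\label{Pdr}
\cP(s)=\hat\cP(s)+w(0)+\frac s\pi\int_{s_{\rm th}}^\infty\frac{ds'\;\mathrm{Im}\,\cP(s')}{s'(s'-s-i0)}\ .
\end{equation}
Let $m_{K^*}$ be the energy at which $\delta_1=90^\circ$. Watson's theorem implies $\mathrm{Re}\,\cP(m_{K^*}^2)=0$, that is,
\begin{equation}\label{W}
w(0)=-\hat\cP(m_{K^*}^2)+\frac{m_{K^*}^2}{\pi}\;\mathrm{P.V.}\!\int_{s_{\rm th}}^\infty\frac{ds'\;\mathrm{Im}\,\cP(s')}{s'(m_{K^*}^2-s')}\ .
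\end{equation}
Thus $B(s)$ contains no free parameter.

It is also free of the off-shell ambiguity. If constants $c_F$ and $c_G$ are added to $\hat F$ and $\hat G$, then $\hat S$ changes by $c_F+c_G\Delta/s$, $K_{\mathcal A}$ by $-c_F-c_G$, and $w(0)$ by $c_G$. The three changes cancel in Eq.~(\ref{B}).

To evaluate Eq.~(\ref{W}) we write
\begin{equation}\label{BW}
\cP(s)=\frac{N(s)}{m_{K^*}^2-s-im_{K^*}\Gamma_{K^*}(s)}\ ,\qquad N(s)=N_0\left[1+\sigma\,(s-m_{K^*}^2)+\dots\right],
\end{equation}
with $N$ real. We choose the overall sign of the amplitude so that $N_0>0$. For a narrow resonance, $\mathrm{Im}\,\cP=\pi N_0\,\delta(s-m_{K^*}^2)$. Comparing the constant terms of Eqs.~(\ref{Pdr}) and (\ref{BW}) at the pole, we get
\begin{equation}\label{Wn}
w(0)=N_0\left(\frac{1}{m_{K^*}^2}-\sigma\right)-\hat\cP(m_{K^*}^2)+O(\Gamma_{K^*})\ .
\end{equation}

The result simplifies at $q^2=0$. Let
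\begin{equation}
C=4g_{D^*}m_{D^*}A_0'(0)\ ,\qquad s_0=M^2-(1-\eta)(m_{D^*}^2-m_K^2)\ .
\end{equation}
The square bracket in Eq.~(\ref{waves}) becomes $C(s_0-s)/2X$, and $-r_-/X=C(1-\eta)/2X-g_{D^*}b$. The term in $b$ cancels against that in Eq.~(\ref{K}), so a single $D^*\to K$ form factor survives. We obtain $B=B_{K^*}+B_{D^*}$, with
\begin{equation}\label{B0}
B_{K^*}=N_0\left(\frac1{m_{K^*}^2}-\sigma\right)\left(1-\frac\Delta s\right),\qquad
B_{D^*}=C\left[\varphi(s)-\psi(m_{K^*}^2)\left(1-\frac\Delta s\right)\right],
\end{equation}
where
\begin{equation}\label{phipsi}
\varphi=\frac{1-\eta}{2X}-\frac{(s-s_0)\,Q_0(z)}{2\beta X^2}-\frac1{2m_{D^*}^2}\ ,\qquad
\psi=\frac{\hat\cP}{C}=\frac{3(s-s_0)\,Q_1(z)}{2\beta^2X^2}\ .
\end{equation}

\section{Numerical inputs}\label{inputs}

We consider the $D^+$ channel, with $M=1.8697$, $m_{D^*}=2.0069$, $m_K=0.4937$ and $m_\pi=0.1396\GeV$ \cite{PDG}. These values give $\eta=0.06845$ and $s_0=-0.0291\GeV^2$.

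At $q^2=0$, the $P$-wave fitted by BESIII \cite{BES16} has the form (\ref{BW}) with
\begin{equation}
N(s)=g_{K^*}A_1(0)\left[M+\sqrt s-r_2\,(M-\sqrt s)\right]\left(\frac{1+r_{BW}^2k_0^2}{1+r_{BW}^2k^2}\right)^{1/2}.
\end{equation}
Here $r_2=A_2(0)/A_1(0)$, $k_0=k(m_{K^*}^2)$ and $g_{K^*}^2=4\pi m_{K^*}^2\Gamma_{K^*}/k_0^3$. The fitted values are $m_{K^*}=894.60$ MeV, $\Gamma_{K^*}=46.42$ MeV, $A_1(0)=0.619$, $r_2=0.788$ and $r_{BW}=3.07\GeV^{-1}$. They give $g_{K^*}=4.37$ and
\begin{equation}
N_0=5.40\GeV\ ,\qquad \sigma=-0.105\GeV^{-2}\ .
\end{equation}
The newer form factors of Ref.~\cite{BES26} would raise $N_0$ by 1.6\%.

For the $D^*$ pole we take $g_{D^*}=8.39$ from the measured width \cite{PDG,GL}. Heavy-quark spin symmetry gives $A_0'(0)=f_+^{D\to K}(0)$ (Appendix \ref{appA}), and lattice QCD gives $f_+^{D\to K}(0)=0.745$ \cite{FNAL}. This is close to the quark-model value $A_0'(0)=0.78$ used in Ref.~\cite{GL}. We obtain $C=50.2\GeV$.

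The $I=1/2$ scattering phase $\delta_0$ is about $40^\circ$ at the $K^*$ mass and passes through $90^\circ$ near $1.35\GeV$ \cite{LASS}. We represent it by the phase of
\begin{equation}\label{Om}
\Omega(s)=\frac{d(\Delta)}{d(s)}\ ,\qquad d(s)=s_R-s+c\,\sqrt{s_{\rm th}-s-i0}\ ,
\end{equation}
with $s_R=1.82\GeV^2$ and $c=1.36\GeV$. Both zeros of $d$ have $\mathrm{Re}\sqrt{s_{\rm th}-s}<0$ and so lie off the physical sheet. Hence $\Omega$ is the Omn\`es function \cite{Omnes} of its own phase, normalized at $s=\Delta$.

\section{Results}\label{results}

Table \ref{tab} shows the evaluation of Eq.~(\ref{B0}). Once the $P$-wave is fixed to its measured form, most of $B$ comes from the $K^*$ term. The $D^*$ pole adds about 40\% to this term at threshold and removes about 17\% of it at the $K^*$ mass. Its main effect is to make $B$ nearly constant.

\begin{table}[ht]
\centering
\begin{tabular}{c|ccc|ccc|ccc}
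\hline\hline
$s$ & $z$ & $\varphi$ & $\psi$ & $B_{K^*}$ & $B_{D^*}$ & $B$ & $|S|$ & $\delta_0$ & $\hat T_2$\\
\hline
$s_{\rm th}$ & $\infty$ & 0.0755 & 0.1144 & 3.23 & $1.35$ & 4.58 & 6.7 & $0^\circ$ & 0\\
0.6 & 2.421 & 0.0688 & 0.1090 & 4.58 & $0.00$ & 4.58 & 7.0 & $26^\circ$ & $-0.81$\\
0.8 & 2.355 & 0.0619 & 0.1100 & 5.27 & $-0.87$ & 4.40 & 7.2 & $40^\circ$ & $-1.07$\\
1.0 & 2.498 & 0.0555 & 0.1121 & 5.68 & $-1.50$ & 4.18 & 7.1 & $52^\circ$ & $-1.13$\\
1.4 & 3.041 & 0.0446 & 0.1160 & 6.14 & $-2.40$ & 3.74 & 6.7 & $73^\circ$ & $-1.06$\\
\hline\hline
\end{tabular}
\caption{The sum rule at $q^2=0$. The units are GeV$^2$ for $s$, GeV$^{-2}$ for $\varphi$ and $\psi$, and GeV$^{-1}$ for the amplitudes. The $K^*$ peak lies at $s=0.80\GeV^2$. The column $|S|$ is Eq.~(\ref{sol}) with $\rho=0$.}\label{tab}
\end{table}

About 90\% of the $S$-wave rate lies at $s<1.4\GeV^2$. In that range $B$ stays within 15\% of $\bar B\equiv B(m_{K^*}^2)$, and we replace it by this constant on the cut. Equation (\ref{sumrule}) then describes a function that has only a right-hand cut, has the phase $\delta_0$, and equals $\bar B$ at $s=\Delta$. Its ratio to $\Omega$ is a polynomial. The degree is at most one, since $\Omega\sim1/s$ and a single subtraction must suffice. In the physical region, therefore,
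\begin{equation}\label{sol}
S(s)=\left[\bar B+\rho\,(s-\Delta)\right]\Omega(s)\ .
\end{equation}
The constant $\rho$ controls the strength of the $K_0^*(1430)$ region and is not fixed by chiral symmetry. We take the solution that vanishes at large $s$, namely $\rho=0$, and include the effect of $\rho$ in the error. Our prediction is
\begin{equation}\label{pred}
\bar B=+\left(4.4\pm0.9_{\rm inputs}\pm1.4_{\rm heavier\ states}\right)\GeV^{-1}\ .
\end{equation}

\paragraph{Sign.} Since $T_1=-\beta\cP$, a positive $\bar B$ makes the $S$--$P$ interference proportional to $-\cos(\delta_1-\delta_0)\cos\theta$. The forward-backward asymmetry is then negative below the $K^*$ peak and changes sign near $0.92\GeV$. This is the relative sign found experimentally \cite{FOCUS,BaBar,BES16}. It does not depend on the sign of the $D^*$ residue, because $B_{K^*}>|B_{D^*}|$ in every row of Table \ref{tab}.

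\paragraph{Size.} We extend Eq.~(\ref{sol}) to $q^2>0$ with the factor $(1-q^2/m_A^2)^{-1}$, $m_A=2.6\GeV$, that was assumed in the experimental fit. Appendix \ref{appB} gives
\begin{equation}\label{BR}
\mathcal B_S=9.1\times10^{-5}\GeV^2\;\bar B^2=\left(1.8^{+1.5}_{-1.0}\right)\times10^{-3}\ .
\end{equation}
The central value corresponds to $f_S=4.7\%$. Equation (\ref{data}) gives $\mathcal B_S=2.28(12)\times10^{-3}$, which translates into $\bar B=5.0(1)\GeV^{-1}$.

This translation can be checked against Ref.~\cite{EMS}, where the BESIII $S$-wave is fitted with a more detailed phase and a free slope. That amplitude has only a right-hand cut, so its value at $s=\Delta$ plays the role of $\bar B$. The fitted parameters $\chi_S^{\rm eff}=2.13(16)\GeV^{-1}$ and $\ln C_{D_{\ell4}}=0.152(11)$ give $2\chi_S^{\rm eff}C_{D_{\ell4}}=5.0(4)\GeV^{-1}$. The $K^*$ and $D^*$ terms thus account for $(88\pm18)\%$ of the observed amplitude, where the error excludes heavier states.

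\paragraph{Uncertainties.} The errors in Eq.~(\ref{pred}) are estimates and not bounds. The first one combines four contributions in quadrature:
\begin{itemize}
\item $0.8\GeV^{-1}$ from varying $\sigma$ by $\pm0.2\GeV^{-2}$. This is a third of the slope of the barrier factor, which BESIII takes to be common to all helicities.
\item $0.3\GeV^{-1}$ from a 5\% error on $B_{K^*}$, which covers the finite width in Eq.~(\ref{Wn}) and the normalization.
\item $0.2\GeV^{-1}$ from a 20\% error on $A_0'(0)$.
\item $0.2\GeV^{-1}$ from the remainder in Eq.~(\ref{K}), estimated as $m_\pi^2N_0/[m_{K^*}^2(m_{K^*}^2-\Delta)]$.
\end{itemize}

The second error probes the assumptions of section \ref{sr}. Repeating the derivation with an extra crossed-channel term $\delta T$, regular at $\mathcal A$, gives
\begin{equation}
\delta B(s)=\delta S(s)-(\delta T)_{\mathcal A}-\delta\cP(m_{K^*}^2)\left(1-\frac\Delta s\right),
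\end{equation}
where $\delta S$ and $\delta\cP$ are its projections. The nearest omitted state is the scalar $D_0^*$, for which $\delta T\propto(t-m_K^2)/[X(m_0^2-t)]$ at $q^2=0$. With $m_0=2.3\GeV$ we find $\delta\bar B=-0.33\,(\delta T)_{\mathcal A}$. We allow $|\delta T|_{\mathcal A}$ to be half of the corresponding $D^*$ quantity, $C\eta/\mu^2=6.7\GeV^{-1}$, which gives $1.1\GeV^{-1}$. We also allow $|\rho|$ to be half of the value that would make $S$ vanish at $s_R$, which gives $0.8\GeV^{-1}$ at the $K^*$ mass.

\paragraph{Higher waves.} The $D^*$ pole has an unambiguous signature for $l\ge2$. At $q^2=0$,
\begin{equation}
\hat T_l=-(2l+1)\,C\,\frac{(s-s_0)\,Q_l(z)}{2\beta X^2}\ .
\end{equation}
At the $K^*$ mass this gives a real $D$-wave whose modulus is 15\% of $|S|$. It should be added to the $K_2^*(1430)$ amplitude used in Refs.~\cite{BES26,BES26b}. For waves with $l\le2$, the moment $\langle\cos\theta\rangle$ is proportional to $\mathrm{Re}[(S+\frac25T_2)T_1^*]$. Neglecting $\hat T_2$ therefore raises the phase $\delta_0$ inferred from this moment by about $2^\circ$ at the $K^*$ mass.

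\subsection{Determination of $|V_{cs}|$}

The fits of Ref.~\cite{GL} give $|V_{cs}|A_1(0)=0.611(10)$ for $D^+$ decays and $0.575(12)$ for $D^0$ decays. This disagreement leads to a 3\% error on their average, $0.596(18)$.

A complex $D^*$ coupling produces a disagreement of this size. With $x=s-m_{K^*}^2$ and $\gamma=m_{K^*}\Gamma_{K^*}$,
\begin{equation}
\left|\frac{N_0}{-x-i\gamma}+\hat\cP e^{i\delta_{D^*}}\right|^2=\frac{N_0^2+2N_0\hat\cP\,(\gamma\sin\delta_{D^*}-x\cos\delta_{D^*})}{x^2+\gamma^2}+\hat\cP^2\ .
\end{equation}
The term in $\sin\delta_{D^*}$ has the same shape as the resonance. It shifts the fitted normalization by the fraction $-(\gamma\hat\cP/N_0)\sin\delta_{D^*}=-0.042\sin\delta_{D^*}$. The two fitted phases have sines $0.60$ and $-0.65$, so the two channels should separate by about 5\%. In Ref.~\cite{GL} the ratios of the fitted $A_1(0)$ to the BESIII values are $0.627/0.619$ and $0.590/0.610$, which differ by 4.6\%. We have not repeated those fits, but this estimate points to the phase as the origin of most of the disagreement.

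In a unitary amplitude the term in $\sin\delta_{D^*}$ is absent. The constant part of $\hat\cP$ only changes the real slope $\sigma$ in Eq.~(\ref{BW}), which can be fitted. The first effect that cannot be absorbed in $N_0$ and $\sigma$ is a relative change $-x^2\hat\cP'/N_0$ of the amplitude, where the prime denotes $d/ds$. In a window $|x|<x_0=0.2\GeV^2$ the Breit-Wigner average of $x^2$ is
\begin{equation}
\langle x^2\rangle=\frac{\gamma x_0}{\arctan(x_0/\gamma)}-\gamma^2=0.0044\GeV^4\ .
\end{equation}
Table \ref{tab} gives $\hat\cP'/N_0=0.07\GeV^{-4}$, so the longitudinal normalization changes by 0.03\%.

For the transverse amplitude we use Eq.~(\ref{waves}) at $q^2=0$ with the form factors of Ref.~\cite{GL}. It gives $\hat G_1=-12.0$, $-10.6$ and $-9.8\GeV^{-1}$ at $s=0.6$, $0.8$ and $1.0\GeV^2$. The modulus of the $K^*$ residue is $g_{K^*}(M+m_{K^*})A_1(0)=7.5\GeV$, so the change is 0.3\%.

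We therefore estimate the effect of the $D^*$ pole on $|V_{cs}|A_1(0)$ at a few per mille. This is an order of magnitude below the error of Ref.~\cite{GL}, and below the 0.7\% error of Ref.~\cite{BES26}.

We do not quote a new value of $|V_{cs}|$. The input $A_1(0)=0.619(17)$ used for that purpose in Ref.~\cite{GL} is a BESIII measurement, which itself assumes a value of $|V_{cs}|$. An independent determination requires a calculation of $A_1(0)$.

\section{Conclusions}\label{concl}

We have derived a sum rule that expresses the $K\pi$ $S$-wave of $D_{e4}$ decays through the measured $P$-wave, the residue of the $D^*$ pole and the $K\pi$ phase shift. The soft-pion constraint (\ref{LET}) is model independent. The sum rule requires in addition the three assumptions of section \ref{sr}, and it is insensitive to the contact terms that make the $D^*$ diagram ambiguous.

With no parameter fitted to the $S$-wave, its minimal solution has the phase required by unitarity, the observed sign, and a modulus 12\% below the measured one. The estimated uncertainty is large, and our range for the branching fraction is not narrower than that of Ref.~\cite{Bajc}. It could be reduced by measuring the slope of the longitudinal $K^*$ line shape at small $q^2$ and by calculating the $D_0^*\to K$ transition.

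The $D^*$ pole proposed in Ref.~\cite{GL} is a necessary part of the amplitude, but it does not replace the $S$-wave. It flattens the mass dependence of that wave and generates a $D$-wave under the $K^*$ peak. According to our estimate, it is not an obstacle to a subpercent determination of $|V_{cs}|$ from $D_{e4}$ decays.

\appendix

\section{Spin-symmetry relations}\label{appA}

Write $\langle K|\bar s\gamma^\mu c|D\rangle=u_1v^\mu+u_2\,p_K^\mu$, with $v=p/M$, $u_1=M(f_++f_-)$ and $u_2=f_+-f_-$. For a static charm quark, the spin operator $\Sigma^j=\gamma_5\gamma^0\gamma^j$ turns the $D$ into a $D^*$ polarized along $j$ \cite{IW}. Acting on the current, it turns $\bar s\gamma^0\gamma_5c$ into $\bar s\gamma^jc$, and $\bar s\gamma^j\gamma_5c$ into $\bar s\gamma^0c$. The other components become axial currents, which have no $D\to K$ matrix element. Hence, up to a phase,
\begin{equation}
\langle K|\bar s\gamma^\mu\gamma_5c|D^*\rangle=(u_1+u_2\,v\cdot p_K)\,\varepsilon^\mu-u_2\,(\varepsilon\cdot p_K)\,v^\mu\ .
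\end{equation}
Comparison with Eq.~(\ref{DK}) gives $a=u_1+u_2\,v\cdot p_K$ and $b=u_2/M$. At $q^2=0$ one has $v\cdot p_K=(M^2+m_K^2)/2M$. Then $\bar a=u_1+Mu_2=2Mf_+(0)$, that is, $A_0'(0)=f_+(0)$.

To fix the sign of $C/N_0$, treat the strange quark as heavy too and work at zero recoil. The axial current acts as $\sigma_Q^i$ on the heavy quark, and the pion couples to $\boldsymbol\sigma_q\cdot\mathbf p_\pi$ of the light antiquark. These operators commute, so the two time orderings have the same numerator:
\begin{equation}
h^i\propto p_\pi^i\left[\frac{1}{m_{D^*}-M+E_\pi}+\frac{1}{m_{K^*}-m_K-E_\pi}\right].
\end{equation}
The two poles therefore add below the $K^*$ peak. In this limit $A_0'$ and $A_0$ have the signs of $A_1'$ and $A_1$, so $C/N_0>0$.

We assume that this sign persists at the physical strange quark mass. It is also the sign for which the two poles nearly cancel at the point $\mathcal A$, as found in section \ref{had}. The opposite sign would give $B=1.9\GeV^{-1}$ at threshold and $6.1\GeV^{-1}$ at the $K^*$ mass.

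\section{Phase-space integral}\label{appB}

For $|V_{cs}|=0.975$ and $\tau_{D^+}=1.033$ ps \cite{PDG}, Eq.~(\ref{rate}) gives $\mathcal B_S=6.61\times10^{-5}\GeV^{-8}\,\bar B^2J$, where
\begin{equation}
J=\int_{s_{\rm th}}^{M^2}ds\,\beta\,|\Omega|^2\,I(s)\ ,\qquad I(s)=\int_0^{q_-^2}\frac{X^3\,dq^2}{(1-q^2/m_A^2)^2}\ ,\qquad q_\pm^2=(M\pm\sqrt s)^2\ .
\end{equation}
Let $X_0=(M^2-s)/2$, $y=q^2/q_-^2$, $r=q_-^2/q_+^2$ and $\epsilon=q_-^2/m_A^2$. Then $X^2=X_0^2(1-y)(1-ry)$. Both $r$ and $\epsilon$ are smaller than $1/4$, and to second order in them
\begin{equation}
I(s)=\frac25X_0^3\,q_-^2\left[1+\frac27\left(2\epsilon-\frac32r\right)+\frac8{63}\left(3\epsilon^2-3r\epsilon+\frac38r^2\right)\right].
\end{equation}
In the variable $\xi=\sqrt{s-s_{\rm th}}$, the integrand $2\xi\beta|\Omega|^2I$ is smooth and vanishes at both ends. Its values, in GeV units, are
\begin{center}
\begin{tabular}{c|cccccccccc}
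\hline
$\xi$ & 0.15 & 0.30 & 0.45 & 0.60 & 0.75 & 0.90 & 1.05 & 1.20 & 1.35 & 1.50\\
integrand & 0.303 & 1.027 & 1.749 & 2.076 & 1.861 & 1.264 & 0.630 & 0.218 & 0.047 & 0.005\\
\hline
\end{tabular}
\end{center}
The trapezoidal rule gives $J=1.38\GeV^{10}$, from which Eq.~(\ref{BR}) follows.

\end{document}
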